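# The optimal modulus of continuity for the porous medium equation with a critical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded solutions of the porous medium equation with a drift in $L^\infty_tL^p_x$ are known to be Hölder continuous when $p>d$. We treat the endpoint $p=d$, and the whole critical line $2/q+d/p=1$ with $p<\infty$, for divergence-free drifts of arbitrary size plus an arbitrary subcritical drift. We prove a modulus of continuity that depends only on the norms, and we determine the best such modulus up to a constant factor. In $L^\infty_tL^d_x$ it is $(\log\log\frac1r)^{-1/(2(m-1))}$. In every supercritical Lebesgue class, continuity fails.

## 1. Introduction

Fix $d\ge2$ and $m>1$, and consider

$$u_t=\Delta u^m+\nabla\cdot\big(u(V+W)\big),\qquad \nabla\cdot V=0. \tag{1.1}$$

Write $Q_r=B_r\times(-r^2,0)$, and let $\|\cdot\|_{q,p;D}$ be the norm of $L^q_tL^p_x(D)$. Primes on exponents denote Hölder conjugates. All drifts below belong to $L^2$. A *weak solution* is a bounded $u\ge0$ with $\nabla u^m\in L^2$ that satisfies (1.1) in distributions. Suprema, infima and oscillations are essential ones.

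### Known results

Kim and Zhang [KZ, Theorem 1.1(c)] proved Hölder continuity for drifts in $L^p_x$ with $p>d+\frac4{d+2}$. They showed that an $L^d$ bound on a general drift gives no modulus of continuity. For divergence-free drifts and $d=2,3$, they showed that it gives no Hölder modulus. They left open whether a weaker modulus holds in that case [KZ, §5.2].

To my knowledge, the best subsequent results are those of Hwang and Zhang [HZ].

* Solutions are Hölder continuous for all drifts in $L^q_tL^p_x$ with $2/q+d/p<1$.
* For divergence-free $V$ with $2/q+d/p=1$, solutions have a modulus of continuity that depends on the function $\varrho_V(r)=\sup_{(x_0,t_0)}\|V\|_{q,p;(x_0,t_0)+Q_r}$.

The second result rests on $\varrho_V(r)\to0$. This convergence is not uniform on bounded sets of drifts. When $q=\infty$ it can fail for a single drift, such as (6.1) below with $L$ constant. Hwang and Zhang list the supercritical case $2/q+d/p>1$ as open.

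For $m=1$ the picture is different. Critical divergence-free drifts give Hölder estimates [FV, SSSZ], and supercritical counterexamples are in [SSSZ, SVZ, Wu].

### New results

Fix exponents with

$$d\le p<\infty,\qquad \frac2q+\frac dp=1,\qquad \frac2{q_1}+\frac d{p_1}<1,$$

and numbers $M,K>0$ and $K_1\ge0$. Consider all weak solutions of (1.1) in $Q_1$ with

$$0\le u\le M,\qquad \|V\|_{q,p;Q_1}\le K,\qquad \|W\|_{q_1,p_1;Q_1}\le K_1 .$$

Let $\Omega(r)$ be the supremum of $\operatorname{osc}_{(x_0,t_0)+Q_r}u$ over these solutions and over $(x_0,t_0)\in\overline{Q_{1/2}}$. This is the best modulus of continuity for the class.

Throughout, $c,C>0$ depend only on $d,m,p,p_1,q_1$. "For small $r$" means for $r\le r_0$, where $r_0$ may also depend on $M,K,K_1$.

**Theorem 1.** *For small $r$,*

$$c\,\omega(r)\le\Omega(r)\le C\,\omega(r),\qquad 
\omega(r)=\left(\frac{K}{(\log\frac1r)^{1/q}\,(\log\log\frac1r)^{1/2}}\right)^{\frac{q'}{m-1}} .$$

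*The lower bound already holds for smooth $V$ and $W=0$. In particular, for $V\in L^\infty_tL^d_x$ every weak solution is continuous, and*

$$\Omega(r)^{m-1}\asymp \frac K{\sqrt{\log\log(1/r)}} .$$

For time-independent drifts, the main setting of [KZ], the modulus is better.

**Theorem 2.** *Let $(p,q)=(d,\infty)$, and define $\Omega_0$ as $\Omega$ but with $V$ independent of $t$. For small $r$,*

$$\Omega_0(r)^{m-1}\le \frac{CK}{(\log\frac1r)^{1/d}(\log\log\frac1r)^{1/2}} .$$

*If $d\ge3$, the exponent $1/d$ is optimal:*

$$\Omega_0(r)^{m-1}\ge \frac{cK}{(\log\frac1r)^{1/d}\log\log\frac1r}.$$

**Theorem 3.** *Let $W=0$. In each of the following cases there are a divergence-free $V$ and a weak solution $0\le u\le1$ in $Q_1$ with $\inf_{r>0}\operatorname{osc}_{Q_r}u>0$.*

*(a) $d\ge2$, and $V\in L^{\tilde q}_tL^{\tilde p}_x(Q_1)$ for all $\tilde p,\tilde q\in[1,\infty]$ with $2/\tilde q+d/\tilde p>1$.*

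*(b) $d\ge3$, both $V$ and $u$ are independent of $t$, and $V\in L^{\tilde p}(B_1)$ for all $\tilde p<d$.*

These theorems answer the two questions from [KZ] and [HZ] quoted above. By the examples in [KZ], the compressible part $W$ cannot be taken merely in $L^d$. Theorem 2 leaves a gap of a factor $(\log\log\frac1r)^{1/2}$, and I do not claim that it is sharp for $d=2$.

### Method

We use the intrinsic scaling of DiBenedetto and Friedman [DF], but on cylinders that are $R$ diffusion lengths wide, where $R$ is comparable to the rescaled norm of the drift. On such a cylinder, vacuum cannot arrive from outside (§4). If vacuum is already present, the supremum drops by $e^{-CR^2}$ (§3). About $\log\frac1r$ scales are available, so we can afford $R^2\approx\log\log\frac1r$ (§5).

In the matching example (§6), the drift carries a small ball of vacuum along the edge of Petrovskii's paraboloid [P].

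## 2. Preliminaries

The following is a version of the Alt–Luckhaus chain rule [AL].

**Lemma 2.1.** *Let $0\le u\le1$ be a weak solution of $u_t=\nabla\cdot(J+uV)$, where $J=\kappa\nabla u^m+uW$, $\kappa>0$ and $\nabla\cdot V=0$. Suppose $H'(\sigma)$ is a Lipschitz function of $\sigma^m$. Then, in distributions,*

$$\partial_tH(u)+\nabla H'(u)\cdot J=\nabla\cdot\big(H'(u)J+H(u)V\big).$$

*Proof.* A Lipschitz function is a difference of nondecreasing Lipschitz functions, so we may assume that $H$ is convex. Then

$$H(u(t+\tau))-H(u(t))\ge H'(u(t))\,\big(u(t+\tau)-u(t)\big).$$

Multiply by $\zeta/\tau$, where $0\le\zeta\in C_c^\infty$, integrate, and use the equation on the right. The limits $\tau\to0^+$ and $\tau\to0^-$ give opposite inequalities. Hence

$$\iint H(u)\zeta_t=\iint(J+uV)\cdot\nabla(H'(u)\zeta).$$

The function $uH'(u)-H(u)$ is a Lipschitz function of $u^m$, with gradient $u\nabla H'(u)$. Since $\nabla\cdot V=0$, it follows that $\iint uV\cdot\nabla(H'(u)\zeta)=\iint H(u)V\cdot\nabla\zeta$. ∎

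Thus $V$ enters energy estimates only where the cutoff has nonzero spatial gradient. Accordingly, set

$$S_R=(B_R\setminus B_{R/2})\times(-1,0).$$

Decreasing $p_1,q_1$ if necessary, assume that they are finite. Fix $s\in(2,q)$. Let $\|\cdot\|_X$ be the larger of the two norms $\|\cdot\|_{\alpha,\beta}$ with

$$(\alpha,\beta)=(s',p')\qquad\text{or}\qquad(\alpha,\beta)=\big((q_1/2)',(p_1/2)'\big).$$

For both pairs, $1<\alpha,\beta<\infty$ and $\chi_0:=(2/\alpha+d/\beta)/d>1$. Let $\chi>1$ be the smaller of the two values of $\chi_0$. Put

$$\mathcal E(v)=\sup_t\int v^2+\iint|\nabla v|^2 .$$

Suppose $F\ge0$ on $\mathbb R^d\times(-1,0)$ and $|\{F(\cdot,t)\ne0\}|\le|B_1|$ for a.e. $t$. Then, for any $U_1,U_2$,

$$\iint F\,(1+|U_1|+|U_2|^2)\le C\big(1+\|U_1\|_{s,p}+\|U_2\|_{q_1,p_1}^2\big)\|F\|_X, \tag{2.1}$$

$$\|F^\chi\|_X^{1/\chi}\le C\,\mathcal E(\sqrt F). \tag{2.2}$$

Inequality (2.1) is Hölder's inequality. For (2.2), apply the Gagliardo–Nirenberg inequality

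$$\|v\|_{2\chi_0\beta}\le C\|\nabla v\|_2^{\theta}\|v\|_2^{1-\theta},\qquad \theta=\frac1{\chi_0\alpha},$$

to $v=\sqrt F$. Raise it to the power $2\chi_0\alpha$ and integrate in time. Then lower $\chi_0$ to $\chi$ by Hölder's inequality.

## 3. A weak Harnack inequality with constant $e^{C/\kappa}$

The proof combines Moser's iteration with Nash's differential inequality for the logarithm [N]. The idea of tracking the constant by using powers of the size of the diffusivity comes from [M2, BG]. Let $Q^-=B_{3/4}\times(-1,-\frac34)$.

**Proposition 3.1.** *Let $0<\kappa\le\frac14$. Let $0\le u\le1$ be a weak solution of*

$$u_t=\kappa\Delta u^m+\nabla\cdot(u(V+W))\quad\text{in }Q_1,$$

*with $\nabla\cdot V=0$ and $\|V\|_{s,p;S_1}\le1$. Let $w=\varphi(u)$, where $\varphi$ is smooth, $|\varphi'|\le1$ and $-16\le\varphi''\le0$. Assume that either $\varphi$ is constant on $[0,\frac1{16}]$ or $u\ge\frac1{16}$. Suppose that, for some $\varpi\in(0,1]$,*

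$$0\le w\le\varpi\ \text{ in }Q_1,\qquad |\{w\ge\varpi/4\}\cap Q^-|\ge e^{-1/\kappa}.$$

*Then*

$$w\ge\varpi e^{-C_*/\kappa}-\|W\|_{q_1,p_1;Q_1}\quad\text{in }Q_{1/2},$$

*where $C_*\ge1$ depends only on $d,m,p,p_1,q_1$.*

*Proof.* We may assume $\|W\|_{q_1,p_1}<\varpi$. Take $\varepsilon$ strictly between these two numbers, and set

$$\Phi(\sigma)=\kappa\log\frac{2\varpi}{\varphi(\sigma)+\varepsilon},\qquad\phi=\Phi(u),\qquad Z=\frac{|W|}\varepsilon .$$

Then $\phi$ is bounded, $\phi\ge0$, and $\|Z\|_{q_1,p_1}\le1$. On $E=\{w\ge\varpi/4\}\cap Q^-$ we have $\phi\le1$. It suffices to prove $\phi\le C$ in $Q_{1/2}$, and then let $\varepsilon\downarrow\|W\|_{q_1,p_1}$.

*Step 0: the inequality for $\phi$.* Put

$$a=m\max(u,\tfrac1{16})^{m-1},\qquad b=-\frac{\varphi'(u)uW}{w+\varepsilon},$$

so that $c\le a\le C$ and $|b|\le Z$. Let $\Psi$ be smooth and nondecreasing. Apply Lemma 2.1 to $H=\Psi\circ\Phi$, extended affinely outside $[\inf u,\sup u]$. Only values $u\ge\frac1{16}$ contribute to the terms containing $J$, and there $J=\kappa a\nabla u+uW$. We have

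$$\Phi'(u)J=\kappa(a\nabla\phi+b),\qquad 
\Phi''=\frac{\Phi'^2}\kappa+\frac{\kappa|\varphi''|}{\varphi+\varepsilon},\qquad 
\kappa\nabla u\cdot J\ge-\frac{|W|^2}{4a}.$$

Since $\varepsilon\le1$, we obtain, with $\Psi,\Psi',\Psi''$ evaluated at $\phi$,

$$\partial_t\Psi+(\Psi'+\kappa\Psi'')\,\nabla\phi\cdot(a\nabla\phi+b)\le\nabla\cdot\big(\kappa\Psi'(a\nabla\phi+b)+\Psi V\big)+C\Psi'Z^2. \tag{3.1}$$

Note also that $\nabla\phi\cdot(a\nabla\phi+b)\ge c|\nabla\phi|^2-CZ^2$.

*Step 1: two iterations, uniform in $\kappa$.* Let $f(\sigma)=\log(1+e^\sigma)$, so that $0<f''\le f'\le f$. For $k>0$, the function $F=f^k$ satisfies

$$0<F'\le kF,\qquad -F'\le F''\le(k+1)F'.$$

We use (3.1) in two ways.

* *Forward:* $\psi=\phi$ and $\Psi(\phi)=F(\psi)$, for any $k>0$.
* *Backward:* $\psi=h-\phi$ and $\Psi(\phi)=-F(\psi)$, for a constant $h\ge1$ and $k\le\frac1{4\kappa}$.

In both cases $\frac12F'\le\Psi'+\kappa\Psi''\le(k+2)F'$, where $F,F'$ are evaluated at $\psi$. Therefore

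$$\pm\partial_tF+cF'|\nabla\phi|^2\le\nabla\cdot\big(\kappa F'(a\nabla\phi+b)\pm FV\big)+C(k+1)F'Z^2 .$$

Test with $\zeta^2$, where $0\le\zeta\le1$ has compact support in space. In the forward case $\zeta$ vanishes initially, and in the backward case it vanishes finally. Using Young's inequality and $|\nabla\sqrt F|^2\le\frac k4F'|\nabla\phi|^2$, we get

$$\mathcal E(\sqrt F\zeta)\le C(k+1)^3\iint F\big(|\zeta_t|+|\nabla\zeta|^2+|V||\nabla\zeta|+Z^2\zeta^2\big). \tag{3.2}$$

Choose nested cylinders $D_j$ with gaps comparable to $2^{-j}$, as follows.

* Forward: they shrink from $D^+=B_{7/8}\times(-\frac12,0)$ to $Q_{1/2}$.
* Backward: they shrink from $D^-=B_{7/8}\times(-1,-\frac58)$ to $Q^-$.

The corresponding product cutoffs have $\nabla\zeta$ supported in $S_1$.

Let $k_0$ be the reciprocal of the largest exponent in the definition of $X$. Put $k_j=k_0\chi^j$ and $n_j=\|f(\psi)^{k_j}1_{D_j}\|_X^{1/k_j}$. By (2.1), (2.2) and (3.2),

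$$n_{j+1}\le\big(C4^j(k_j+1)^3\big)^{1/k_j}n_j .$$

The product of these factors converges. Hence

$$n_j\le Cn_0\le C\|f(\psi)\|_{L^1(D^\pm)}. \tag{3.3}$$

In the forward case (3.3) holds for all $j$, and so

$$\sup_{Q_{1/2}}\phi\le C\big(1+\|\phi\|_{L^1(D^+)}\big). \tag{3.4}$$

In the backward case it holds up to and including the first $j$ with $k_j>\frac1{4\kappa}$.

*Step 2: $\phi$ is bounded on a set of definite size.* Take that last $j$. We have $f(h-\phi)\ge h-1$ on $E$, and $\|1_E\|_X\ge c|E|$. Thus

$$n_j\ge(h-1)(ce^{-1/\kappa})^{1/k_j}\ge c(h-1).$$

Since $\phi\ge0$, we also have $f(h-\phi)\le1+h1_{\{\phi\le h\}}$. So (3.3) gives

$$h-1\le C\big(1+h\,|\{\phi\le h\}\cap D^-|\big).$$

Fix $h$ large, depending only on this $C$. Then

$$|\{\phi\le h\}\cap D^-|\ge c. \tag{3.5}$$

*Step 3: an $L^1$ bound at later times.* Let $\zeta\in C_c^\infty(B_1)$ be radially nonincreasing and equal to $1$ on $B_{7/8}$. Put

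$$G(t)=\frac{\int\phi\zeta^2}{\int\zeta^2},\qquad \mathcal D(t)=\int|\nabla\phi|^2\zeta^2 .$$

The weighted Poincaré inequality [M1, Lemma 3] gives $\int(\phi-G)^2\zeta^2\le C\mathcal D$.

Take $\Psi(\phi)=\phi$ in (3.1) and test with $\zeta^2$. Since $\nabla\cdot V=0$, we have $\int\phi V\cdot\nabla\zeta^2=\int(\phi-G)V\cdot\nabla\zeta^2$. Young's inequality then gives, in distributions,

$$G'+c\mathcal D\le g:=C\big(1+\|V(t)\|^2_{L^2(B_1\setminus B_{1/2})}+\|Z(t)\|_{L^2(B_1)}^2\big).$$

Here $\int_{-1}^0g\le C$, because $p,s,p_1,q_1\ge2$.

Hence $\tilde G=G-h-\int_{-1}^tg$ has a nonincreasing representative. Let $\pi(t)=|\{\phi(\cdot,t)\le h\}\cap B_{7/8}|$. The Poincaré inequality gives $\mathcal D\ge c\pi\,(G-h)_+^2$, so

$$\tilde G'\le-c\,\pi\,\tilde G_+^2\quad\text{a.e.}$$

If $\tilde G(-\frac58)>0$, then $1/\tilde G$ is positive and nondecreasing on $(-1,-\frac58]$. In that case (3.5) gives

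$$\frac1{\tilde G(-\frac58)}\ge c\int_{-1}^{-5/8}\pi\ge c .$$

So in all cases $G\le C$ on $(-\frac58,0)$. Since $\phi\ge0$, this bounds $\|\phi\|_{L^1(D^+)}$, and (3.4) finishes the proof. ∎

## 4. How far vacuum can travel

Let $\mathcal C=B_R\times(-1,0)$ and $\mathcal C'=B_{R/2}\times(-\frac14,0)$. In this section $0\le u\le1$ is a weak solution of (1.1) in $\mathcal C$, with

$$R\ge R_0,\qquad\|V\|_{s,p;S_R}\le\varepsilon_0R,\qquad\|W\|_{q_1,p_1;\mathcal C}\le R^{-d}. \tag{4.1}$$

**Proposition 4.1.** *There are $\varepsilon_0\in(0,1)$ and $R_0$, depending only on $d,m,p,p_1,q_1$, with the following property. If (4.1) holds and*

$$\big|\{u<\tfrac14\}\cap\big(B_{3R/4}\times(-1,-\tfrac34)\big)\big|\le\varepsilon_0, \tag{4.2}$$

*then $u\ge\frac1{16}$ in $\mathcal C'$.*

*Proof.* For $k\in[\frac1{16},\frac14]$ put

$$v=(k^m-u^m)_+,\qquad H=\int_u^1(k^m-\sigma^m)_+\,d\sigma .$$

Then $v^2/(2m)\le H\le1_{\{u<k\}}$. Lemma 2.1 and Young's inequality give

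$$\partial_tH+\tfrac12|\nabla v|^2\le\tfrac12\Delta v^2+\nabla\cdot(HV-vuW)+\tfrac12|W|^21_{\{u<k\}}. \tag{4.3}$$

*Step 1: the set $\{u<\frac18\}$ stays small.* Take $k=\frac14$. Let $\eta\in C_c^\infty(B_{3R/4};[0,1])$ equal $1$ on $B_{5R/8}$, with $R|\nabla\eta|+R^2|D^2\eta|\le C$. By Lemma 2.1, the function $Y(t)=\int H\eta^{p+1}$ is absolutely continuous. By (4.3),

$$Y'\le\frac C{R^2}\int H\eta^{p-1}+\frac CR\int_{B_R\setminus B_{R/2}}H|V|\eta^p+C\int v|W|\eta^p+\int_{B_R}|W|^2 .$$

We estimate the first three terms.

* Since $R^{-2}\eta^{p-1}\le\eta^{p+1}+R^{-p-1}$ and $p\ge d$, the first is at most $CY+C/R$.
* Put $g(t)=R^{-1}\|V(t)\|_{L^p(B_R\setminus B_{R/2})}$. Since $H\le1$ and $pp'\ge p+1$, the second is at most $CgY^{1/p'}\le Cg(1+Y)$.
* Since $v^2\le2mH$, the third is at most $CY+C\int_{B_R}|W|^2$.

By (4.1), $\int g\le\varepsilon_0$ and $\iint_{\mathcal C}|W|^2\le C/R$. By (4.2), $Y(t_0)\le4\varepsilon_0$ for some $t_0\in(-1,-\frac34)$. Finally, $H\ge c$ on $\{u<\frac18\}$. Gronwall's lemma therefore gives

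$$|\{u(\cdot,t)<\tfrac18\}\cap B_{5R/8}|\le\delta:=C(\varepsilon_0+R_0^{-1})\qquad\text{for a.e. }t\in(-\tfrac34,0). \tag{4.4}$$

We require $\delta\le\min(1,|B_1|)$.

*Step 2: De Giorgi iteration.* Put

$$k_j=\frac{1+2^{-j}}{16},\qquad D_j=B_{R/2+2^{-j}R/8}\times(-\tfrac14-2^{-j-1},0),$$

$$A_j=\{u<k_j\}\cap D_j,\qquad y_j=\|1_{A_j}\|_X .$$

By (4.4), inequalities (2.1) and (2.2) apply to functions supported in $A_0$, with constants independent of $R$.

Let $\zeta$ be a product cutoff that equals $1$ on $D_{j+1}$ and vanishes on the parabolic boundary of $D_j$. Choose it so that $|\zeta_t|+|D^2\zeta|\le C4^j$ and $|\nabla\zeta|\le C2^jR^{-1}1_{S_R}$. Test (4.3), for $k=k_j$, with $\zeta^2$. By (2.1) and (4.1),

$$\mathcal E(v\zeta)\le C4^j\iint_{A_j}\big(1+R^{-1}|V|1_{S_R}+|W|^2\big)\le C4^jy_j .$$

On $A_{j+1}$ we have $v\zeta\ge c2^{-j}$. So (2.2) yields

$$y_{j+1}\le(C16^jy_j)^\chi .$$

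Since $\chi>1$, this forces $y_j\to0$ if $y_0$ is below a fixed constant. By (4.4), $y_0\le\delta^c$. So it suffices to take $\varepsilon_0$ small and $R_0$ large. ∎

**Corollary 4.2.** *Assume (4.1), with $R_0$ enlarged if necessary. Write $\|W\|=\|W\|_{q_1,p_1;\mathcal C}$.*

*(a) If $\sup_{\mathcal C}u\ge\frac12$, then either $u\ge\frac1{16}$ in $\mathcal C'$, or*

$$\sup_{\mathcal C'}u\le\sup_{\mathcal C}u-e^{-C_*R^2}+\|W\|.$$

*(b) If $u\ge\frac1{16}$ in $\mathcal C$, then*

$$\operatorname{osc}_{\mathcal C'}u\le(1-e^{-C_*R^2})\operatorname{osc}_{\mathcal C}u+\|W\|.$$

*Proof.* The function $\hat u(x,t)=u(Rx,t)$ solves the equation of Proposition 3.1 with $\kappa=R^{-2}$. Its drifts are $R^{-1}V(Rx,t)$ and $R^{-1}W(Rx,t)$. Their relevant norms are at most $1$ and $\|W\|$, respectively.

(a) If (4.2) holds, apply Proposition 4.1. Otherwise, for large $R_0$,

$$|\{\hat u<\tfrac14\}\cap Q^-|\ge\varepsilon_0R^{-d}\ge e^{-R^2}.$$

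Choose a smooth $\vartheta$ with $0\le\vartheta''\le16$ that is constant on $[0,\frac18]$ and satisfies $\vartheta(\sigma)=\sigma$ for $\sigma\ge\frac14$. Then $\sigma\le\vartheta(\sigma)\le\max(\sigma,\frac14)$. The function $w=\sup_{\mathcal C}u-\vartheta(\hat u)$ lies in $[0,1]$, and $w\ge\frac14$ where $\hat u<\frac14$. Apply Proposition 3.1 with $\varpi=1$.

(b) We may assume $\varpi:=\operatorname{osc}_{\mathcal C}u>0$. One of the functions $\hat u-\inf_{\mathcal C}u$ and $\sup_{\mathcal C}u-\hat u$ is at least $\varpi/2$ on half of $Q^-$. Apply Proposition 3.1 to it. ∎

## 5. The upper bounds in Theorems 1 and 2

Translate $(x_0,t_0)$ to the origin, so that $u$ is a solution in $Q_{1/2}$. Let $\gamma=q$ for Theorem 1 and $\gamma=d$ for Theorem 2. Define $N$, $R$ and $\mu_*$ by

$$N=\log\frac1r,\qquad e^{-C_*R^2}=N^{-1/4},\qquad \mu_*^{(m-1)/q'}=\frac{8C_1K}{\varepsilon_0RN^{1/\gamma}},$$

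where $C_1$ is the constant in (5.3) below. Since $R=c\sqrt{\log N}$, both upper bounds follow from

$$\operatorname{osc}_{Q_r}u\le\mu_*\qquad\text{for small }r. \tag{5.1}$$

**Scaling.** Let $\mathcal J=\{j\in\mathbb N: r^{1/2}\le2^{-j}\le r^{1/4}\}$. For small $r$, $N/4\le|\mathcal J|\le N$. For $\mu\in[\mu_*,2M]$ put

$$\ell_j=2^{-j}/R,\qquad T_j=\ell_j^2\mu^{1-m},\qquad\mathcal C_j(\mu)=B_{2^{-j}}\times(-T_j,0).$$

The numbers $R$ and $\mu^{\pm1}$ are bounded by powers of $N$. So for small $r$ and $j\in\mathcal J$,

$$Q_r\subset\mathcal C_{j+1}(\mu)\subset\mathcal C_j(\mu)\subset Q_{1/2}.$$

The function $\mu^{-1}u(\ell_jx,T_jt)$ solves (1.1) with drifts

$$(\tilde V,\tilde W)=\frac{T_j}{\ell_j}(V,W)(\ell_jx,T_jt).$$

This rescaling maps $\mathcal C_j(\mu)$ to $\mathcal C$ and $\mathcal C_{j+1}(\mu)$ to $\mathcal C'$. For small $r$, subcriticality gives

$$\|\tilde W\|_{q_1,p_1;\mathcal C}\le K_1\mu^{-(m-1)/q_1'}\ell_j^{\,1-2/q_1-d/p_1}\le e^{-cN}.$$

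Let $g_j(t)=\|V(t)\|_{L^p(B_{2^{-j}}\setminus B_{2^{-j-1}})}$ and $b_j=T_j^{1/q-1/s}\|g_j\|_{L^s(-T_j,0)}$. Since $1+d/p=2/q'$,

$$\Lambda_j(\mu):=\|\tilde V\|_{s,p;S_R}=T_j^{1-1/s}\ell_j^{-1-d/p}\|g_j\|_{L^s(-T_j,0)}=\mu^{-(m-1)/q'}b_j . \tag{5.2}$$

The middle expression shows that $\Lambda_j(\mu)$ is nonincreasing in $\mu$.

**Many scales are good.** We claim that

$$\|(b_j)\|_{\ell^\gamma(\mathcal J)}\le C_1K, \tag{5.3}$$

with $C_1$ depending only on $s$ and $q$.

In Theorem 2, $b_j=\|V\|_{L^d(B_{2^{-j}}\setminus B_{2^{-j-1}})}$. The annuli are disjoint, so (5.3) holds.

In Theorem 1, let $a_i$ be the $L^q_tL^p_x$ norm of $V$ on $B_{1/2}\times(-T_i,-T_{i+1})$, for $i\ge\min\mathcal J$. Then $\|(a_i)\|_{\ell^q}\le K$. Hölder's inequality gives

$$b_j\le\sum_{i\ge j}4^{-(i-j)(1/s-1/q)}a_i .$$

Since $s<q$, Young's convolution inequality proves (5.3).

Apply (5.3) with $\mu=\mu_*$. By Chebyshev's inequality, at least $N/8$ indices $j\in\mathcal J$ satisfy $b_j\le8C_1KN^{-1/\gamma}$. Call these indices *good*. By (5.2), a good index has $\Lambda_j(\mu)\le\Lambda_j(\mu_*)\le\varepsilon_0R$ for all $\mu\in[\mu_*,2M]$. So (4.1) holds at every good index.

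**Iteration.** Choose $I\in\mathbb N$ with $M\le2^I\mu_*<2M$. Then $I=O(\log N)$. Start with $\mu=2^I\mu_*$ and $j=\min\mathcal J$, so that $u\le\mu$ on $\mathcal C_j(\mu)$.

While $\mu>\mu_*$, run through the good indices in increasing order. At each one with $\sup_{\mathcal C_j(\mu)}u>\mu/2$, Corollary 4.2(a) gives one of two outcomes.

1. We have $u\ge\mu/16$ on $\mathcal C_{j+1}(\mu)$. In this case we stop.
2. The supremum drops by at least $\mu(N^{-1/4}-e^{-cN})\ge\mu N^{-1/2}$.

If we do not stop, then after at most $\lceil\sqrt N\rceil$ good indices we have $u\le\mu/2$ on some $\mathcal C_j(\mu)$. This cylinder contains $\mathcal C_{j+\lceil m\rceil}(\mu/2)$. We replace $(j,\mu)$ by $(j+\lceil m\rceil,\mu/2)$ and continue.

The whole procedure uses or skips $O(\sqrt N\log N)$ good indices. So for small $r$ it ends with at least $N/16$ good indices left.

If it ends with $\mu=\mu_*$, then $0\le u\le\mu_*$ on $Q_r$, and (5.1) holds. Otherwise $\mu/16\le u\le\mu$ on the current cylinder. Applying Corollary 4.2(b) at each remaining good index gives, for small $r$,

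$$\operatorname{osc}_{Q_r}u\le2M\big((1-N^{-1/4})^{N/16}+Ne^{-cN}\big)\le\mu_* .$$

This proves (5.1). ∎

## 6. The lower bound in Theorem 1, and Theorem 3(a)

From now on $W=0$. Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

The idea of transporting a shrinking ball towards the origin comes from [SVZ, KZ]. Here the ball is much smaller than its distance to the origin, and the drift acts only near the ball.

Let $A^2=2dm+\frac{4m}{m-1}$. Let $U=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$ with $\psi=x_2\eta(|x|)$. Then $U$ is divergence-free, equals $e_1$ on $B_1$, and vanishes outside $B_2$. For a smooth nondecreasing $L:[-1,0)\to[4A,\infty)$, put

$$\xi(t)=L(t)\sqrt{|t|},\qquad y=x-\xi(t)e_1,\qquad V(x,t)=-\xi'(t)\,U\Big(\frac y{A\sqrt{|t|}}\Big). \tag{6.1}$$

We only use the cases $L$ constant and $L=L_*+\log\frac1{|t|}$. In both cases,

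$$\|V(t)\|_{L^{\tilde p}(\mathbb R^d)}\le CL(t)\,|t|^{-\frac12+\frac d{2\tilde p}},\qquad1\le\tilde p\le\infty. \tag{6.2}$$

In particular, $V\in L^2(\mathbb R^d\times(-1,0))$. Write $L_j=L(-4^{-j})$.

**Lemma 6.1.** *There is a weak solution $0\le u\le1$ in $Q_1$ such that*

$$u^{m-1}\le\frac{|y|^2}{A^2|t|}, \tag{6.3}$$

*and, for every $n\ge1$,*

$$1-u^m\le\sum_{j=0}^{n-1}e^{-L_j^2/(64m)}\qquad\text{for }x_1\le0,\ t\le-4^{-n}. \tag{6.4}$$

*Proof.* For $\delta\in(0,1)$, solve the Cauchy problem on $\mathbb R^d\times[-1,0)$ with initial data $u^{m-1}=1-(1-\delta)\eta(|y|/A)$. The data are smooth and bounded away from zero. The drift is smooth and compactly supported on each compact time interval. Uniformly parabolic theory [LSU, Ch. V] and the maximum principle give a classical solution $u_\delta$ with $\delta\le u_\delta^{m-1}\le1$.

*The vacuum.* On the ball $|y|\le A\sqrt{|t|}$ we have $V=-\xi'e_1$. So in the variables $(y,t)$, the function $P=u_\delta^{m-1}$ satisfies there

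$$P_t=mP\Delta P+\tfrac m{m-1}|\nabla P|^2 .$$

Use the classical quadratic barrier $\bar P=(A^{-2}|y|^2+\delta)/|t|$. By the choice of $A$,

$$m\bar P\Delta\bar P+\tfrac m{m-1}|\nabla\bar P|^2\le\frac{\bar P}{|t|}=\bar P_t .$$

Moreover $\bar P\ge\delta=P$ in the ball at $t=-1$, and $\bar P\ge1$ for $|y|\ge A\sqrt{|t|}$. Hence $P\le\bar P$ everywhere.

*The dense side.* Since $L\ge4A$, the drift vanishes in the region $\{x_1<\xi(t)/2\}$. There the function $f=1-u_\delta^m$ solves $f_t=a\Delta f$, with $a=mu_\delta^{m-1}\in(0,m]$. Also $f\le1$, and $f=0$ in this region at $t=-1$. Put

$$\lambda_j=\frac{L_j}{8m},\qquad\Phi_j=\exp\big(\lambda_j2^jx_1+m\lambda_j^2(4^jt-1)\big).$$

Then $\partial_t\Phi_j=m\Delta\Phi_j\ge a\Delta\Phi_j$.

On the lateral boundary, for $-4^{-j}\le t\le-4^{-j-1}$, we have $2^jx_1\ge L_j/4$. There the exponent of $\Phi_j$ is at least $\lambda_jL_j/4-2m\lambda_j^2=0$, so $\Phi_j\ge1$. The maximum principle for subsolutions bounded above gives $f\le\sum_{j<n}\Phi_j$ in the region for $t\le-4^{-n}$. For $x_1\le0$ we have $\Phi_j\le e^{-m\lambda_j^2}$. This is (6.4) for $u_\delta$.

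*The limit.* By comparison, $u_\delta$ decreases as $\delta\downarrow0$. Testing the equation with $u_\delta^m\eta(|x|)^2$ gives

$$\iint_{Q_1}|\nabla u_\delta^m|^2\le C(1+\|V\|_{L^2}^2).$$

So the limit is a weak solution, and it satisfies (6.3) and (6.4). ∎

**Proof of the lower bound in Theorem 1.** Let

$$n=\lceil2\log_2(1/r)\rceil,\qquad \tau=4^{-n},\qquad L\equiv\sqrt{64m\log(2n)} .$$

For small $r$ we have $L\ge4A$ and $\xi(-\tau)\le Lr^2<r/2$. By (6.4), $u\ge\frac12$ for $x_1\le0$ and $t\le-\tau$. By (6.2), $\|V(t)\|_p\le CL|t|^{-1/q}$, and therefore

$$\|V\|_{q,p;\mathbb R^d\times(-1,-\tau)}\le C_2\,n^{1/q}\sqrt{\log n}.$$

Define $\mu$ by $\mu^{(m-1)/q'}C_2\,n^{1/q}\sqrt{\log n}=K$. Then $\mu\ge c\,\omega(r)$. For small $r$, we have $\mu\le M$ and $\mu^{m-1}+\tau\le1$. Put

$$\hat u(x,t)=\mu\,u(x,\mu^{m-1}t-\tau),\qquad\hat V(x,t)=\mu^{m-1}V(x,\mu^{m-1}t-\tau).$$

This pair solves (1.1) in $Q_1$. The drift $\hat V$ is smooth, and $\|\hat V\|_{q,p;Q_1}\le K$. We have $\hat u\ge\mu/2$ on $\{x_1\le0\}$, while $\inf_{Q_r}\hat u=0$ by (6.3). Hence $\Omega(r)\ge\mu/2$. ∎

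**Proof of Theorem 3(a).** Take $L=L_*+\log\frac1{|t|}$, with $L_*\ge4A$ so large that $\sum_{j\ge0}e^{-L_j^2/(64m)}\le\frac12$. Then $u\ge\frac12$ on $\{x_1\le0\}$. Since $\xi(t)\to0$ as $t\uparrow0$, (6.3) gives $\inf_{Q_r}u=0$ for every $r$.

By (6.2), $V\in L^{\tilde q}_tL^{\tilde p}_x$ whenever $\frac12-\frac d{2\tilde p}<\frac1{\tilde q}$. This is the condition $2/\tilde q+d/\tilde p>1$. ∎

## 7. The lower bound in Theorem 2, and Theorem 3(b)

Let $d\ge3$ and write $x=(z,y)\in\mathbb R\times\mathbb R^{d-1}$. We use a conical flow, as was done for the linear equation in [SSSZ, Wu].

Let $\lambda\ge1$. Let $\beta$ be smooth on $(0,1]$, with

$$\beta\ge12m\lambda,\qquad-\beta/4\le z\beta'\le0 .$$

For $\delta\in(0,\frac12)$ put

$$h=\frac{\beta(|z|)}{(d-1)z}\,\eta\Big(\frac{|y|}{|z|}\Big)\Big(1-\eta\Big(\frac{2|z|}\delta\Big)\Big),\qquad V_\delta=\big(\nabla_y\cdot(yh),\,-y\,\partial_zh\big).$$

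The field $V_\delta$ is smooth and divergence-free, and

$$|V_\delta|\le C\,\frac{\beta(|x|/3)}{|x|}\,1_{\{|x|\ge\delta/2\}}. \tag{7.1}$$

Fix a smooth $w_0(z)\in[\frac12,1]$ that equals $1$ for $z\ge\frac12$ and equals $\frac12$ for $z\le-\frac12$. The problem

$$\mathcal Lw:=a\Delta w+V_\delta\cdot\nabla w=0\ \text{ in }B_1,\qquad a=mw^{1-1/m},\qquad w=w_0\ \text{ on }\partial B_1$$

has a classical solution with $\frac12\le w\le1$. To see this, freeze $a$, solve the linear Dirichlet problem, and apply Schauder's fixed point theorem in $C(\overline{B_1};[\frac12,1])$. The function $u=w^{1/m}$ is then a stationary solution of (1.1).

**Lemma 7.1.** *Let $I(z)=\int_z^1\frac{d\sigma}{\sigma\beta(\sigma)}$. If $(z,y)\in B_1$, $z>\delta$ and $|y|^2\le z^2/2$, then*

$$\max\big\{2-2w(z,y),\ 2w(-z,y)-1\big\}\le e^{-\lambda/2}+C\lambda e^{-\lambda}I(z)+\frac\delta z. \tag{7.2}$$

*Proof.* Work in $\Gamma=\{x\in B_1:\ z>\delta,\ |y|<z\}$, and put $\theta=|y|^2/z^2$. In $\Gamma$,

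$$V_\delta=\Big(\frac\beta z,\ \frac{\beta-z\beta'}{(d-1)z^2}\,y\Big),\qquad z^2|\nabla\theta|^2\le8\theta,\qquad0\le z^2\Delta\theta\le2d+4 .$$

Since $d\ge3$,

$$z^2\,V_\delta\cdot\nabla\theta=2\theta\Big(\frac{\beta-z\beta'}{d-1}-\beta\Big)\le-\tfrac34\beta\theta\le-9m\lambda\theta .$$

Using $0<a\le m$, we obtain

$$z^2\mathcal Le^{\lambda(\theta-1)}\le m\lambda e^{-\lambda}\,e^{\lambda\theta}(2d+4-\lambda\theta)\le me^{2d+3}\lambda e^{-\lambda}.$$

Direct computation also gives

$$z^2\mathcal LI\le\frac m\beta-1\le-\frac12,\qquad\mathcal L(1/z)=\frac{2a-\beta}{z^3}\le0 .$$

So the function

$$\Phi=e^{\lambda(\theta-1)}+2me^{2d+3}\lambda e^{-\lambda}I(z)+\frac\delta z$$

satisfies $\mathcal L\Phi\le0$ in $\Gamma$. On the conical and flat parts of $\partial\Gamma$ we have $\Phi\ge1\ge2-2w$. On the spherical part, $2-2w=0\le\Phi$. The maximum principle gives $2-2w\le\Phi$ in $\Gamma$.

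The field $V_\delta$ is symmetric under the reflection $z\mapsto-z$. So the same argument bounds $2w-1$ in the reflected cone. ∎

Wherever the right side of (7.2) is at most $\frac14$, we have $w(z,y)\ge\frac78$ and $w(-z,y)\le\frac58$. Hence at such points

$$u(z,y)-u(-z,y)\ge\frac1{4m}. \tag{7.3}$$

**Proof of the lower bound in Theorem 2.** Let $N=\log\frac1r$. Take $\lambda=2\log N$, $\beta\equiv12m\lambda$ and $\delta=r/64$. For small $r$ and $r/4\le z\le r/2$, the right side of (7.2) is at most $C/N+\frac1{16}\le\frac14$. Thus $\operatorname{osc}_{B_r}u\ge\frac1{4m}$.

By (7.1), $\|V_\delta\|_{L^d(B_1)}\le C_3N^{1/d}\log N$. The pair $(\mu u,\mu^{m-1}V_\delta)$ also solves (1.1). Choose

$$\mu^{m-1}=\frac K{C_3N^{1/d}\log N}.$$

For small $r$ we have $\mu\le M$, and so $\Omega_0(r)\ge\mu/(4m)$. ∎

**Proof of Theorem 3(b).** Take $\beta=12m\lambda(8+\log\frac1z)^2$, so that $\lambda I\le1$. Fix $\lambda$ so large that the first two terms on the right of (7.2) add up to at most $\frac18$.

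By (7.1) and dominated convergence, $V_\delta$ converges as $\delta\to0$ to a divergence-free field $V$. The convergence holds in $L^{\tilde p}(B_1)$ for every $\tilde p<d$, and in particular in $L^2$.

Testing $\Delta w+\nabla\cdot(uV_\delta)=0$ with $w-w_0$ bounds $w$ in $H^1(B_1)$, uniformly in $\delta$. A subsequence converges weakly in $H^1$ and almost everywhere. The limit gives a stationary weak solution $u$ with drift $V$. It satisfies (7.3) almost everywhere in $\{z>0,\ |y|^2\le z^2/2\}\cap B_1$. Hence $\operatorname{osc}_{Q_r}u\ge\frac1{4m}$ for every $r$. ∎
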